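\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\Sy}{{\bf S}}
\newcommand{\ts}{\tilde{\bf s}}
\newcommand{\pa}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\ \rule{3mm}{3mm}\medskip}

\begin{document}
\title{{\bf Quantum coinvariant algebras of finite Coxeter groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite Coxeter group we classify the commuting families of operators
obtained by adding elements of the nilCoxeter algebra to the operators of
multiplication by linear forms, assuming that the parameters attached to the simple
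roots are nonzero. Each family yields a {\it quantum coinvariant algebra} with a
Schubert basis, a quantum Chevalley formula and a quantum Bruhat representation.
For fixed simple parameters there is one family in types $A$, $D$, $E$, there are two
in type $F_4$, and the families form a line in type $B_n$ and an affine space of
dimension $\lfloor m/2\rfloor-1$ in type $I_2(m)$. In types $H_3$ and $H_4$ there is
none. This answers, for the Fomin--Gelfand--Postnikov form of quantization, the
question that motivated the bracket algebras of Kirillov and Maeno. For dihedral
groups we give generators and relations, and for $I_2(5)$ we obtain an algebra with
nonnegative structure constants.
\end{abstract}

\section*{Introduction}

The small quantum cohomology ring of a flag variety $G/B$ was computed by
A.~Givental and B.~Kim \cite{GK}, \cite{Kim}. Its Schubert basis is governed by the
quantum Chevalley formula of D.~Peterson, proved by W.~Fulton and C.~Woodward
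\cite{FW}. In type $A$, S.~Fomin, S.~Gelfand and A.~Postnikov \cite{FGP} recovered the
ring and the basis from one algebraic fact: the operators of multiplication by the
variables can be corrected by products of simple divided differences so that they still
commute. A.-L.~Mare \cite{Mar} proved the same fact for every Weyl group. Related
solutions of the Yang--Baxter equation, again for Weyl groups, are due to F.~Brenti,
Fomin and Postnikov \cite{BFP}.

The classical Schubert calculus exists for every finite Coxeter group \cite{Hi}.
A.~N.~Kirillov and T.~Maeno \cite{KM} introduced their bracket algebras, which
generalize the quadratic algebras of \cite{FK}, in search of a quantum coinvariant
algebra in the same generality. They observed that the formula defining their quantum
Bruhat representation does not work for general noncrystallographic groups. That
formula uses the heights of coroots, so its failure leaves open whether other weights
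would work. Here we decide this question, and we find all the weights that work.

Several other problems discussed in \cite{KM} have recently been settled in type $A$.
The Fomin--Kirillov algebras are infinite dimensional for $n\geq 6$ \cite{AAHLRV},
the nonnegativity conjecture is false \cite{Lee}, and positive rules for the structure
constants have been announced \cite{ST}, \cite{CR}, \cite{WT}. The present paper falls
short of the main combinatorial problem, a positive counting rule in all types. It
also concerns the Bruhat representation only, and does not determine the algebra
generated by the Dunkl elements in the bracket algebra itself.

The paper is organized as follows.

Section 1 collects standard facts. In Section 2 we define quantizations and reduce
their commutativity to explicit quadratic equations, see Theorem 2.1.

In Section 3 we show that the same equations decide whether the quantum Bruhat
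operators satisfy the quadratic relations of the bracket algebra.

In Section 4 we attach a quantum coinvariant algebra to each quantization. The argument
there is that of \cite{FGP} and \cite{Mar}.

In Section 5 we state the classification, Theorem 5.1. It is proved type by type in
Section 6, where we also describe the dihedral algebras.

\section{Coxeter groups}

The facts quoted in this section can be found in \cite{Hu}, \cite{BGG} and \cite{Hi}.
Let $(W,S)$ be a finite Coxeter system with length function $l$ and longest element
$w_0$. Let $V$ be its geometric representation, with simple roots $\alpha_s$ and
$(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. We write $\Delta_+$ for the set of positive
roots and $s_\gamma$ for the reflection in $\gamma$. We put
$\pa{\lambda}{\gamma}=2(\lambda,\gamma)$ and $l(\gamma)=l(s_\gamma)$. The fundamental
weights are denoted by $\omega_s$. The equality $l(s_\gamma s_\beta)=l(\gamma)+l(\beta)$
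holds if and only if no positive root is made negative by both reflections.

\begin{lem}
If $\gamma\in\Delta_+$ and $(\gamma,\alpha_s)<0$, then $l(s_\gamma s)=l(\gamma)+1$ and
$l(s(\gamma))=l(\gamma)+2$.
\end{lem}
\pf The root $s_\gamma(\alpha_s)$ is positive and different from $\alpha_s$. So
$ss_\gamma(\alpha_s)$ is positive too. Hence
$l(ss_\gamma)=l(s_\gamma s)=l(\gamma)+1$ and $l(ss_\gamma s)=l(ss_\gamma)+1$. \eop

By a {\it plane} we mean a two-dimensional subspace of $V$ spanned by roots. The roots
in a plane form a system of type $I_2(m)$, where $m$ is one of the numbers $m(s,t)$.
We list its positive roots as $\gamma_0,\ldots,\gamma_{m-1}$, so that the angle from
$\gamma_0$ to $\gamma_i$ is $i\pi/m$. Two products $s_{\gamma_i}s_{\gamma_j}$ are equal
if and only if their differences $j-i$ agree modulo $m$. If $u=s_\gamma s_\beta\neq1$,
then $\gamma$ and $\beta$ span the image of $1-u$. Thus all factorizations of $u$ into
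two reflections lie in one plane.

Let $\Sy$ be the symmetric algebra of $V$. Let $I_W$ be the ideal generated by basic
invariants $f_1,\ldots,f_n$, and put $\Sy_W=\Sy/I_W$. The operators
$\partial_s=\alpha_s^{-1}(1-s)$ generate the {\it nilCoxeter algebra}. It has a basis
$\partial_w$, $w\in W$, with $\partial_u\partial_v=\partial_{uv}$ if $l(uv)=l(u)+l(v)$,
and $\partial_u\partial_v=0$ otherwise. The $\partial_w$ commute with multiplication by
invariants and are linearly independent over $\Sy$. For $\lambda\in V$ one has the
operator identity
\begin{equation}\label{leib}
\partial_w\,\lambda=w(\lambda)\,\partial_w+
\sum_{\beta\in\Delta_+,\ l(ws_\beta)=l(w)-1}\pa{\lambda}{\beta}\,\partial_{ws_\beta}.
\end{equation}
The Schubert polynomials
$X_w=|W|^{-1}\partial_{w^{-1}w_0}\prod_{\gamma\in\Delta_+}\gamma$ give a basis of $\Sy_W$.
We have $\partial_{s_\gamma}X_w=X_{ws_\gamma}$ if $l(ws_\gamma)=l(w)-l(\gamma)$, and
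$\partial_{s_\gamma}X_w=0$ otherwise. The Chevalley formula reads
\[ \lambda X_w=\sum_{\gamma\in\Delta_+,\ l(ws_\gamma)=l(w)+1}
\pa{\lambda}{\gamma}X_{ws_\gamma}\quad{\rm mod}\ I_W . \]
The bases $X_w$ and $X_{w_0w}$ are dual for the pairing $(f,g)\mapsto\partial_{w_0}(fg)(0)$.

\section{Quantizations of the polynomial ring}

Let $R$ be a commutative $\R$-algebra.

\begin{dfn}
A quantization of $(W,S)$ over $R$ is a family of pairwise commuting operators on
$R\otimes\Sy$ of the form
\[ Y_\lambda=\lambda+\sum_{w\neq1}c_w(\lambda)\,\partial_w,\qquad\lambda\in V, \]
where the maps $c_w:V\to R$ are linear.
\end{dfn}

Given elements $q_\gamma\in R$, $\gamma\in\Delta_+$, we put
\[ z(\gamma,\beta)=\left\{\begin{array}{ll}
q_\gamma, & \mbox{if } l(s_\gamma s_\beta)=l(\gamma)-1,\\
q_\gamma q_\beta, & \mbox{if } l(s_\gamma s_\beta)=l(\gamma)+l(\beta),\\
0, & \mbox{otherwise.}
\end{array}\right. \]

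\begin{thm}
The operators $Y_\lambda$ commute pairwise if and only if
\begin{equation}\label{form}
Y_\lambda=\lambda+\sum_{\gamma\in\Delta_+}q_\gamma\pa{\lambda}{\gamma}\,\partial_{s_\gamma}
\end{equation}
for elements $q_\gamma\in R$ which satisfy, for every plane and every $1\leq k\leq m-1$,
\begin{equation}\label{main}
\sum_{i=0}^{m-1-k}z(\gamma_i,\gamma_{i+k})=\sum_{i=m-k}^{m-1}z(\gamma_i,\gamma_{i+k-m}).
\end{equation}
\end{thm}
\pf Use (\ref{leib}) to write $[Y_\lambda,Y_\mu]=\sum_u g_u\partial_u$ with
$g_u\in R\oplus(R\otimes V)$. The commutator vanishes if and only if all $g_u$ do.
For $u\neq 1$ the part of $g_u$ in $R\otimes V$ is
\[ c_u(\mu)\otimes(1-u)\lambda-c_u(\lambda)\otimes(1-u)\mu, \]
and for $u=1$ this part is zero.

Suppose that these parts vanish for all $\lambda$ and $\mu$. Let $1-u$ have rank at
least two. For each $\lambda$ not fixed by $u$ we can choose $\mu$ with $(1-u)\lambda$
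and $(1-u)\mu$ independent, and so $c_u(\lambda)=0$. Such $\lambda$ span $V$, hence
$c_u=0$. If $1-u$ has rank one, then $u=s_\gamma$ for some $\gamma\in\Delta_+$. Taking
$\lambda=\gamma$ shows that $c_u$ vanishes on $\gamma^\perp$. This gives (\ref{form}).
Conversely, (\ref{form}) makes the parts in $R\otimes V$ vanish.

Now assume (\ref{form}), and put
$\{\gamma,\beta\}=\pa{\lambda}{\gamma}\pa{\mu}{\beta}-\pa{\mu}{\gamma}\pa{\lambda}{\beta}$.
Then
\[ g_u=\sum_{s_\gamma s_\beta=u}\{\gamma,\beta\}\,z(\gamma,\beta). \]
Here the terms $q_\gamma$ come from the sum in (\ref{leib}), and the terms
$q_\gamma q_\beta$ come from $\partial_{s_\gamma}\partial_{s_\beta}$. We have $g_1=0$,
because $\{\gamma,\gamma\}=0$. Any other product $u$ of two reflections equals
$s_{\gamma_0}s_{\gamma_k}$ for one plane and one $k$. Its factorizations are exactly
the pairs that appear in (\ref{main}). Finally,
\begin{equation}\label{sine}
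\{\gamma_i,\gamma_j\}=C\sin\frac{(j-i)\pi}{m},
\end{equation}
where the real number $C$ depends only on $\lambda$, $\mu$ and the plane, and is nonzero
for suitable $\lambda$, $\mu$. So $g_u$ is $C\sin(k\pi/m)$ times the difference of the
two sides of (\ref{main}). \eop

We call $q_s=q_{\alpha_s}$, $s\in S$, the {\it simple parameters} of the quantization.

\begin{rem}
{\rm The restriction to the nilCoxeter algebra in Definition 2.1 matters. The operators
$\lambda+q\sum_{\gamma\in\Delta_+}\pa{\lambda}{\gamma}\gamma^{-1}(1-s_\gamma)$ commute
for every $W$, as follows from the commutativity of Dunkl's operators \cite{Du}. They
involve the divided differences of all roots, and our results say nothing about
families of that kind.}
\end{rem}

\section{Quantum Bruhat representation}

For arbitrary elements $q_\gamma\in R$ define operators on the group ring of $W$ over
$R$ by
\[ \ts_\gamma.w=\left\{\begin{array}{ll}
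ws_\gamma, & \mbox{if } l(ws_\gamma)=l(w)+1,\\
q_\gamma\,ws_\gamma, & \mbox{if } l(ws_\gamma)=l(w)-l(\gamma),\\
0, & \mbox{otherwise.}
\end{array}\right. \]
One of the two steps in $\ts_\gamma^2.w$ raises the length by $1$, and the other lowers
it by $l(\gamma)$. Hence $\ts_\gamma^2=q_\gamma$ if $\gamma$ is simple, and
$\ts_\gamma^2=0$ otherwise. These are the relations for the squares in the quantized
bracket algebra \cite[Definition 6.1]{KM}. Its other quadratic relations are
\begin{equation}\label{br}
\sum_{i=0}^{m-1-k}[\gamma_i][\gamma_{i+k}]=\sum_{i=m-k}^{m-1}[\gamma_i][\gamma_{i+k-m}],
\qquad 1\leq k\leq m-1,
\end{equation}
for all planes. We do not consider the 4-term relations of \cite{KM}.

\begin{thm}
The operators $[\gamma]=\ts_\gamma$ satisfy the relations $(\ref{br})$ if and only if
$(\ref{form})$ is a quantization.
\end{thm}
\pf The coefficient of $1$ in $\ts_\gamma\ts_\beta.(s_\gamma s_\beta)$ is
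$z(\gamma,\beta)$. Apply (\ref{br}) to $s_{\gamma_0}s_{\gamma_k}$ and take the
coefficient of $1$. The result is (\ref{main}).

Conversely, $Y_\lambda$ preserves $R\otimes I_W$. Under the identification
$X_w\leftrightarrow w$ it acts on $R\otimes\Sy_W$ as
$\sum_\gamma\pa{\lambda}{\gamma}\ts_\gamma$. If the $Y_\lambda$ commute, then
$\sum_{\gamma,\beta}\{\gamma,\beta\}\ts_\gamma\ts_\beta=0$. The operator
$\ts_\gamma\ts_\beta$ sends $w$ into $R\,ws_\beta s_\gamma$. So the terms with a given
product $s_\beta s_\gamma$ sum to zero separately, and by (\ref{sine}) this is
(\ref{br}). \eop

\section{Quantum coinvariant algebra}

Fix a quantization. For $F\in R\otimes\Sy$ let $F(Y)$ be the operator obtained by the
substitution $\lambda\mapsto Y_\lambda$, and put $\psi(F)=F(Y)(1)$. Then $\psi(F)$ equals
$F$ plus terms of lower degree, so $\psi$ is an $R$-linear bijection. We write
$\tilde f=\psi^{-1}(f)$.

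\begin{dfn}
The quantum coinvariant algebra is
$q\Sy_W=(R\otimes\Sy)/(\tilde f_1,\ldots,\tilde f_n)$.
\end{dfn}

\begin{prop}
The algebra $q\Sy_W$ is a free $R$-module with basis $\tilde X_w$, $w\in W$. In it,
\begin{equation}\label{chev}
\lambda\tilde X_w=\sum_{l(ws_\gamma)=l(w)+1}\pa{\lambda}{\gamma}\tilde X_{ws_\gamma}
+\sum_{l(ws_\gamma)=l(w)-l(\gamma)}q_\gamma\pa{\lambda}{\gamma}\tilde X_{ws_\gamma}.
\end{equation}
The coefficient of $\tilde X_{w_0w}$ in $\tilde X_u\tilde X_v$ is symmetric in $u$, $v$, $w$.
\end{prop}
\pf The operators $Y_\lambda$ commute with invariants, so
$\psi(F\tilde f_i)=F(Y)(f_i)=f_i\psi(F)$. Therefore $\psi$ induces a bijection
$q\Sy_W\to R\otimes\Sy_W$, which turns multiplication by $\lambda$ into $Y_\lambda$.
This proves the first two claims.

The expression $\partial_{w_0}((\partial_sf)g)=\partial_{w_0s}(\partial_sf\cdot\partial_sg)$
is symmetric in $f$ and $g$. So $\partial_w$ is adjoint to $\partial_{w^{-1}}$ for the
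pairing of Section 1, and the operators (\ref{form}) are self-adjoint. The coefficient in
question is therefore the pairing of $1$ with
$\tilde X_u(Y)\tilde X_v(Y)\tilde X_w(Y)(1)$, which is symmetric. \eop

\section{Classification of quantizations}

\begin{thm}
Let $W$ be irreducible and let $K\supset\R$ be a field. Fix nonzero elements
$q_s\in K$, $s\in S$. The set of quantizations over $K$ with these simple parameters is
\begin{enumerate}
\item[$(1)$] one point, in types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$;
\item[$(2)$] an affine line, in type $B_n$, $n\geq2$;
\item[$(3)$] two points, in type $F_4$;
\item[$(4)$] an affine space of dimension $\lfloor m/2\rfloor-1$, in type $I_2(m)$;
\item[$(5)$] empty, in types $H_3$ and $H_4$.
\end{enumerate}
More precisely, let $a,b,c\in S$ satisfy $m(a,b)=5$, $m(b,c)=3$ and $m(a,c)=2$. Then
every quantization, over any $R$, satisfies $q_a^3q_b^2q_c=0$.
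\end{thm}

\begin{cor}
A finite Coxeter system has a quantization over the polynomial ring
$\R[q_s\mid s\in S]$, with the variables as simple parameters, if and only if it has
no component of type $H_3$ or $H_4$.
\end{cor}

Both statements are proved in Section 6. For Weyl groups we use the following known
result.

\begin{thm}[Mare \cite{Mar}]
Let $W$ be the Weyl group of a crystallographic root system. Form the coroots and the
divided differences with respect to that system. For
$\gamma^\vee=\sum n_s\alpha_s^\vee$ put ${\rm ht}\,\gamma^\vee=\sum n_s$ and
$q^{\gamma^\vee}=\prod q_s^{n_s}$. Then the operators
\[ \lambda+\sum_{l(\gamma)=2\,{\rm ht}\,\gamma^\vee-1}
q^{\gamma^\vee}\pa{\lambda}{\gamma}\,\partial_{s_\gamma} \]
commute pairwise.
\end{thm}

Passing to unit roots multiplies each $\partial_w$ and each coroot by a positive number.
After rescaling the variables, we thus obtain a quantization with any prescribed simple
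parameters. We call it the {\it Peterson quantization} of the root system. For it,
(\ref{chev}) is the quantum Chevalley formula of $G/B$, up to the same rescalings.

Most of the work is done by the case $k=1$ of (\ref{main}).

\begin{lem}
Consider a plane with $m\geq3$, and put $L=l(s_{\gamma_{m-1}}s_{\gamma_0})$. Every
quantization satisfies
\[ \sum_{0<i<m-1,\ \,l(\gamma_i)=L+1}q_{\gamma_i}=\left\{\begin{array}{ll}
q_{\gamma_0}q_{\gamma_{m-1}}, & \mbox{if } L=l(\gamma_0)+l(\gamma_{m-1}),\\
0, & \mbox{otherwise.}\end{array}\right. \]
\end{lem}
\pf All the products in (\ref{main}) with $k=1$ have length $L$. We have
$s_{\gamma_i}(\gamma_{i+1})=-\gamma_{i-1}$ for $1\leq i\leq m-2$, and
$s_{\gamma_1}(\gamma_0)=-\gamma_2$. So $L$ is smaller than one of $l(\gamma_i)$,
$l(\gamma_{i+1})$ for every $i\leq m-2$, and the left side of (\ref{main}) has no
quadratic terms. The roots $s_{\gamma_0}(\gamma_1)$ and $s_{\gamma_{m-1}}(\gamma_0)$ are
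positive. So $L$ exceeds $l(\gamma_0)$ and $l(\gamma_{m-1})$, and the linear terms
$q_{\gamma_0}$, $q_{\gamma_{m-1}}$ do not occur. \eop

\begin{lem}
Suppose that $m\geq3$, that $\gamma_0=\alpha_s$ is simple, and put $\gamma=\gamma_{m-1}$.
If $l(\gamma_i)\neq l(\gamma)+2$ for $1<i<m-1$, then
\[ q_{s(\gamma)}=q_sq_\gamma . \]
In particular, this always holds when $m=3$.
\end{lem}
\pf We have $\gamma_1=s(\gamma)$. By Lemma 1.1, $L=l(\gamma)+1$ and $l(\gamma_1)=L+1$.
Now apply Lemma 5.1. \eop

We call the passage from $\gamma$ to $s(\gamma)$, where $(\gamma,\alpha_s)<0$, a
{\it step}. It is an {\it $A_2$-step} if the plane of $\gamma$ and $\alpha_s$ has $m=3$.
Every positive root is reached from a simple root by steps. All the lengths $l(\gamma)$
below are computed in this way, by Lemma 1.1.

\section{Examples and proof of the classification}

\subsection{Simply-laced groups}

Here every step is an $A_2$-step. By Lemma 5.2 the simple parameters determine all
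$q_\gamma$. So the Peterson quantization is the only one, over any $R$. This proves (1).

\subsection{Type $B_n$}

In this subsection and the next we label reflections by crystallographic roots. This is
harmless, because (\ref{main}) involves only reflections and their lengths.

Take the simple roots $e_i-e_{i+1}$ and $e_n$, with simple parameters $q_1,\ldots,q_n$.
Then $l(e_i)=2(n-i)+1$ and $l(e_i+e_j)=2(2n-i-j)+1$. Put $\xi=q_{e_{n-1}+e_n}$.
The roots $e_i-e_j$ are reached from simple roots by $A_2$-steps. The roots $e_i+e_j$
are reached from $e_{n-1}+e_n$ in the same way. Now consider the plane with roots
\[ e_i-e_{i+1},\quad e_i,\quad e_i+e_{i+1},\quad e_{i+1}. \]
For $i=n-1$, Lemma 5.1 gives $q_{e_{n-1}}=q_{n-1}q_n-\xi$. For $i<n-1$ we have
$l(e_i+e_{i+1})\neq l(e_i)$, and Lemma 5.2 gives $q_{e_i}=q_iq_{e_{i+1}}$. Hence a
quantization is determined by its simple parameters and $\xi$.

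In a root system of type $B_2$, exactly one positive coroot has height $2$. Passing to
the dual system exchanges the roles of the two nonsimple reflections. So one of the
Peterson quantizations of $B_n$ and $C_n$ has $\xi=0$, and the other has
$\xi=q_{n-1}q_n$.

We claim that every affine combination of these two solutions is a solution. They agree
on the roots $e_i-e_j$. So it suffices to show that (\ref{main}) contains no product
$q_\gamma q_\beta$ in which both roots have the form $e_i$ or $e_i+e_j$. If two such
roots share an index $i$, then both reflections make $e_i$ negative, and the lengths do
not add. Otherwise the roots are orthogonal. Then $k=m/2$, and the product occurs on both
sides of (\ref{main}) or on neither. This proves the claim. Since $q_{n-1}q_n\neq0$,
every value of $\xi$ occurs, and (2) follows.

\subsection{Type $F_4$}

Let $\alpha_1,\alpha_2$ be long and $\alpha_3,\alpha_4$ short, and write a root as the
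string of its coefficients. The long positive roots are $1000$, $1100$ and those in the
following chains of steps:
\[ 0100\stackrel{3}{\to}0120\stackrel{4}{\to}0122\stackrel{1}{\to}1122\stackrel{2}{\to}
1222\stackrel{3}{\to}1242\stackrel{2}{\to}1342\stackrel{1}{\to}2342, \]
\[ 0120\stackrel{1}{\to}1120\stackrel{2}{\to}1220. \]
The symmetry $i\mapsto5-i$ of the Coxeter graph gives the chains of short roots. In
particular $l(0121)=7$ and $l(1232)=15$.

Put $\xi=q_{0120}$. Lemma 5.1 gives $q_{0110}=q_2q_3-\xi$. The steps labelled $1$ and $2$
are $A_2$-steps. The planes of the steps $0120\to0122$ and $1222\to1242$ have $m=4$, with
$\gamma_2=0121$ and $\gamma_2=1232$ respectively. As $l(0122)=5$ and $l(1242)=11$,
Lemma 5.2 applies to both. By symmetry it applies to the corresponding steps between
short roots. So $\xi$ determines the quantization, and
\[ q_{1120}=q_1\xi,\qquad q_{0122}=q_4\xi,\qquad q_{1242}=q_1q_2q_3q_4\,\xi . \]

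The roots $1120$, $1242$, $0122$ lie in a plane with $m=3$ and have lengths $5$, $11$, $5$.
The reflection $s_{0122}=s_4s_3s_2s_3s_4$ makes negative the roots
$0001$, $0011$, $0122$, $0111$, $0121$. All of them involve $\alpha_4$, so $s_{1120}$
makes none of them negative. Hence $L=10$, and Lemma 5.1 gives
$q_{1242}=q_{1120}q_{0122}$. That is,
\[ q_1q_4\,\xi\,(q_2q_3-\xi)=0 . \]
As in Subsection 6.2, the values $\xi=0$ and $\xi=q_2q_3$ are taken by the Peterson
quantizations of the root system and of its dual. This proves (3).

\subsection{Type $I_2(m)$}

Let $S=\{s,t\}$ and $m\geq3$. There is one plane. We take $\gamma_0=\alpha_s$, so that
\[ l(\gamma_i)=\min(2i+1,\ 2m-2i-1). \]
For $2j-1<m$ let $a_j$ and $b_j$ be the parameters of the reflections $st\cdots s$ and
$ts\cdots t$ of length $2j-1$. If $m=2j-1$, we write the parameter of the reflection
$w_0$ as $a_j+b_j$. Only this sum has a meaning.

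\begin{prop}
For $I_2(m)$ the equations $(\ref{main})$ are equivalent to
\begin{equation}\label{dih}
a_j+b_j=\sum_{i=1}^{j-1}a_ib_{j-i},\qquad 2\leq j\leq\lceil m/2\rceil .
\end{equation}
\end{prop}
\pf Let $k<m/2$. The products in (\ref{main}) have length $2k$. On the left side,
$l(\gamma_i)+l(\gamma_{i+k})>2k$ for every $i$. So only the reflections of length $2k+1$
contribute, and that side equals $a_{k+1}+b_{k+1}$. On the right side the pairs are
$(\gamma_{m-k+i},\gamma_i)$ with $0\leq i<k$. Their lengths $2(k-i)-1$ and $2i+1$ add up
to $2k$, so that side equals $\sum_i b_{k-i}a_{i+1}$. This is (\ref{dih}) with $j=k+1$.

The equation for $m-k$ is obtained by exchanging $s$ and $t$, so it is the same. For
$k=m/2$ the product is $w_0$. Then there are no linear terms, and the two sides
coincide. \eop

Equations (\ref{dih}) are solved successively, with one free choice for each $j\geq2$
such that $2j-1<m$. This proves (4).

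Write $p=q_s$ and $q=q_t$, and let $C_k$ be the Catalan numbers. Put
\begin{equation}\label{cat}
b_1=q,\qquad a_{2k+1}=C_k\,p^{k+1}q^k,\qquad b_{2k+2}=C_k\,p^{k+1}q^{k+1}\qquad(k\geq0),
\end{equation}
and let all other $a_j$, $b_j$ be zero. For even $j$, equation (\ref{dih}) says
$b_j=q\,a_{j-1}$. For odd $j$ it is the recurrence $C_{k+1}=\sum_iC_iC_{k-i}$. So
(\ref{cat}) is a quantization over $\R[p,q]$ for every $m$. For $m=3,4,6$ it is the
Peterson quantization in which $\alpha_s$ is a long root.

We now give generators and relations for an arbitrary solution of (\ref{dih}). Put
$x=\omega_s$, $y=\omega_t$ and $[k]=\sin(k\pi/m)/\sin(\pi/m)$, so that
$\gamma_i=[i+1]\alpha_s+[i]\alpha_t$. Define polynomials $A_k$, $B_k$ in $x,y$ for
$0\leq k<m$ by $A_0=B_0=1$ and
\begin{equation}\label{rec}
\begin{array}{l}
{[k+1]}\,A_{k+1}=xA_k-\sum_{1\leq j\leq (k+1)/2}[j]\,a_jB_{k+1-2j},\smallskip\\
{[k+1]}\,B_{k+1}=yB_k-\sum_{1\leq j\leq (k+1)/2}[j]\,b_jA_{k+1-2j}.
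\end{array}
\end{equation}
By (\ref{chev}), $A_k$ and $B_k$ represent the classes $\tilde X_w$ of the elements of
length $k$ ending in $s$ and in $t$ respectively.

\begin{prop}
The algebra $q\Sy_W$ is the quotient of $R[x,y]$ by the relations
\[ x^2-[2]xy+y^2=p+q,\qquad xA_{m-1}=\sum_{1\leq j\leq m/2}[j]\,a_jB_{m-2j}. \]
\end{prop}
\pf Formula (\ref{chev}) gives $x^2=[2]A_2+p$, $y^2=[2]B_2+q$ and $xy=A_2+B_2$ in
$q\Sy_W$. This implies the first relation. The second is (\ref{chev}) for $xA_{m-1}$.
The leading forms of the two relations are $x^2-[2]xy+y^2$ and a nonzero real multiple of
$x^m$. Hence the quotient is spanned by the $2m$ monomials $x^iy^j$ with $i<m$, $j<2$.
It maps onto $q\Sy_W$, which is free of rank $2m$. So the map is an isomorphism. \eop

\subsection{Positivity for $I_2(5)$}

Let $\tau=(1+\sqrt5)/2$, so that $\tau^2=\tau+1$. For $m=5$ and the parameters
(\ref{cat}), the relations of Proposition 6.2 become
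\[ x^2-\tau xy+y^2=p+q,\qquad
x^5=p\,(x^3+\tau x^2y+\tau xy^2+y^3)-pq\,(2\tau x+y). \]

\begin{prop}
The structure constants of this algebra in the basis $\tilde X_w$ are polynomials in
$p$, $q$ with nonnegative coefficients.
\end{prop}
\pf Call an element {\it positive} if its products with all basis elements have such
coefficients. Products of positive elements are positive. By (\ref{chev}), $x$ and $y$
are positive. Every diagonal entry of the matrix of $x^2$ contains the term $p$, and
every diagonal entry of that of $y^2$ contains $q$. So $A_2=(x^2-p)/\tau$ and
$B_2=(y^2-q)/\tau$ are positive.

From (\ref{chev}) we have $\tau A_3=xA_2-py$, $A_4=xA_3-pB_2$, $B_4=yA_3-\tau A_4$ and
$\tilde X_{w_0}=yA_4$. Repeated use of (\ref{chev}) then gives
\[ \begin{array}{ll}
A_2A_3=\tau pB_3, & A_3^2=pB_4+p^2q,\smallskip\\
A_3B_3=\tau pqA_2+p^2q, & A_3A_4=p^2qA_1,\smallskip\\
A_3B_4=pqA_3+p^2qB_1,\qquad & A_4^2=\tau^{-1}p^2qA_2,\smallskip\\
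A_4B_4=p^2qB_2, & B_4^2=\tau pqA_4+pqB_4+p^2q^2 .
\end{array} \]
Together with $\tilde X_{w_0}=yA_4$, these products show that $A_3$ is positive. So is
$B_3$, by the first of them. It follows in turn that $A_4$, $\tilde X_{w_0}$ and $B_4$
are positive. \eop

\begin{prob}
{\rm Are the structure constants for the parameters (\ref{cat}) nonnegative for every $m$?}
\end{prob}

\subsection{Types $H_3$ and $H_4$}

The equations (\ref{main}) for a parabolic subsystem are among those for $W$. So we may
assume that $S=\{a,b,c\}$, as in Theorem 5.1. Every plane then has $m=2$, $3$ or $5$.
Write $(i,j,k)$ for $i\alpha_a+j\alpha_b+k\alpha_c$. The reflections $a$, $b$, $c$ replace
$i$, $j$, $k$ by $\tau j-i$, $\tau i+k-j$, $j-k$ respectively. We need the following
roots.
\[ \begin{array}{l|c||l|c}
\mbox{root} & l & \mbox{root} & l\\ \hline
\beta_1=a(\alpha_b)=(\tau,1,0) & 3 & \beta_6=c(\beta_4)=(\tau,\tau,\tau) & 7\\
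\beta_2=b(\alpha_a)=(1,\tau,0) & 3 & \beta_7=b(\beta_5)=(\tau,\tau^2,1) & 7\\
\beta_3=b(\alpha_c)=(0,1,1) & 3 & \beta_8=b(\beta_6)=(\tau,\tau^2,\tau) & 9\\
\beta_4=b(\beta_1)=(\tau,\tau,0) & 5 & \beta_9=a(\beta_7)=(\tau^2,\tau^2,1) & 9\\
\beta_5=c(\beta_1)=(\tau,1,1) & 5 & \beta_{10}=a(\beta_8)=(\tau^2,\tau^2,\tau) & 11\\
 & & \beta_{11}=b(\beta_{10})=(\tau^2,2\tau,\tau) & 13
\end{array} \]
Take a quantization over any $R$, and put $r_i=q_{\beta_i}$. Proposition 6.1, applied to
the plane of $\alpha_a$ and $\alpha_b$, gives
\begin{equation}\label{h1}
r_1+r_2=q_aq_b,\qquad r_4=q_ar_2+q_br_1 .
\end{equation}
We have $\beta_5=\beta_1+\alpha_c$, $\beta_8=\beta_6+\alpha_b$, $\beta_9=\beta_7+\alpha_a$
and $\beta_{10}=\beta_8+\alpha_a$. These are $A_2$-steps, so
\begin{equation}\label{h2}
r_5=q_cr_1,\qquad r_8=q_br_6,\qquad r_9=q_ar_7,\qquad r_{10}=q_ar_8 .
\end{equation}
We use three more planes:
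\[ \begin{array}{l|l|l}
 & \gamma_0,\ldots,\gamma_{m-1} & \mbox{lengths}\\ \hline
\Pi_1 & \alpha_b,\ \beta_7,\ \beta_{11},\ \beta_{10},\ \beta_5 & 1,\ 7,\ 13,\ 11,\ 5\\
\Pi_2 & \alpha_c,\ \beta_6,\ \beta_{10},\ \beta_9,\ \beta_4 & 1,\ 7,\ 11,\ 9,\ 5\\
\Pi_3 & \beta_4,\ \beta_7,\ \beta_3 & 5,\ 7,\ 3
\end{array} \]
Lemma 5.2, applied to $\Pi_1$ and $\Pi_2$, gives
\begin{equation}\label{h3}
r_7=q_br_5,\qquad r_6=q_cr_4 .
\end{equation}
Next take (\ref{main}) for $\Pi_2$ and $k=2$. The common product $s_{\beta_9}c$ has
length $10$, by Lemma 1.1. The pairs on the left have lengths $(1,11)$, $(7,9)$, $(11,5)$.
The pairs on the right have lengths $(9,1)$, $(5,7)$. Only $(11,5)$ and $(9,1)$
contribute, and so
\begin{equation}\label{h4}
r_{10}=q_cr_9 .
\end{equation}
For $\Pi_3$ we have $s_{\beta_3}s_{\beta_4}=bcb\cdot babab=bcabab$. This word is reduced.
Indeed, $bcaba$ is a prefix of the reduced word $bcabacb$ of $s_{\beta_7}$, and
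$bcaba(\alpha_b)=(1,\tau,\tau)$ is positive. Thus $L=6$. We have $l(\beta_7)=L+1$ but
$l(\beta_3)+l(\beta_4)=8$. So Lemma 5.1 gives
\begin{equation}\label{h5}
r_7=0 .
\end{equation}

By (\ref{h2}), (\ref{h3}) and (\ref{h5}), $q_bq_cr_1=0$. By (\ref{h2}), (\ref{h4}) and
(\ref{h5}), $r_{10}=q_aq_cr_7=0$. On the other hand, (\ref{h1}), (\ref{h2}) and
(\ref{h3}) give
\[ r_{10}=q_aq_bq_c\,r_4=q_aq_bq_c\left(q_a^2q_b+(q_b-q_a)r_1\right)=q_a^3q_b^2q_c . \]
Hence $q_a^3q_b^2q_c=0$. This proves (5) and completes the proof of Theorem 5.1. \eop

\noindent{\it Proof of Corollary 5.1.} The relation $q_a^3q_b^2q_c=0$ excludes components
of type $H_3$ and $H_4$. Every other component is a Weyl group or a dihedral group, and
is quantized by Theorem 5.2 or by (\ref{cat}). The operators of different components act
on different tensor factors of $\Sy$, so they commute. \eop

\begin{rem}
{\rm Mare and L.~Mihalcea \cite{MM} found that the quantum Chevalley operators of an
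affine flag manifold commute modulo the monomial attached to the imaginary coroot. The
exponents $3,2,1$ of the obstruction above are the marks of the affine diagram of type
$G_2$. In this respect the finite group $H_3$ resembles an affine Weyl group.}
\end{rem}

\begin{thebibliography}{99}
\bibitem{AAHLRV} N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher
and L. Vendramin, {\it Higher Fomin--Kirillov algebras are infinite-dimensional,}
arXiv:2610.10144.
\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, {\it Schubert cells and
cohomology of the spaces $G/P$,} Russian Math. Surveys {\bf 28} (1973), 1--26.
\bibitem{BFP} F. Brenti, S. Fomin and A. Postnikov, {\it Mixed Bruhat operators and
Yang--Baxter equations for Weyl groups,} Internat. Math. Res. Notices (1999), 419--441.
\bibitem{Du} C. F. Dunkl, {\it Differential-difference operators associated to reflection
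groups,} Trans. Amer. Math. Soc. {\bf 311} (1989), 167--183.
\bibitem{FGP} S. Fomin, S. Gelfand and A. Postnikov, {\it Quantum Schubert polynomials,}
J. Amer. Math. Soc. {\bf 10} (1997), 565--596.
\bibitem{FK} S. Fomin and A. N. Kirillov, {\it Quadratic algebras, Dunkl elements, and
Schubert calculus,} in Advances in Geometry, Progress in Math. {\bf 172}, Birkh\"auser,
1999, 147--182.
\bibitem{FW} W. Fulton and C. Woodward, {\it On the quantum product of Schubert classes,}
J. Algebraic Geom. {\bf 13} (2004), 641--661.
\bibitem{GK} A. Givental and B. Kim, {\it Quantum cohomology of flag manifolds and Toda
lattices,} Comm. Math. Phys. {\bf 168} (1995), 609--641.
\bibitem{Hi} H. L. Hiller, {\it Schubert calculus of a Coxeter group,} Enseign. Math.
{\bf 27} (1981), 57--84.
\bibitem{Hu} J. E. Humphreys, {\it Reflection Groups and Coxeter Groups,} Cambridge
University Press, 1990.
\bibitem{Kim} B. Kim, {\it Quantum cohomology of flag manifolds $G/B$ and quantum Toda
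lattices,} Ann. of Math. {\bf 149} (1999), 129--148.
\bibitem{KM} A. N. Kirillov and T. Maeno, {\it Noncommutative algebras related with
Schubert calculus on Coxeter groups,} European J. Combin. {\bf 25} (2004), 1301--1325;
arXiv:math/0310068.
\bibitem{Lee} S. J. Lee, {\it A counterexample to the Fomin--Kirillov nonnegativity
conjecture,} arXiv:2612.30228.
\bibitem{Mar} A.-L. Mare, {\it The combinatorial quantum cohomology ring of $G/B$,}
J. Algebraic Combin. {\bf 21} (2005), 331--349.
\bibitem{MM} A.-L. Mare and L. C. Mihalcea, {\it An affine quantum cohomology ring for
flag manifolds and the periodic Toda lattice,} Proc. London Math. Soc. {\bf 116} (2018),
135--181.
\bibitem{ST} H. Spink and V. Tewari, {\it A nonnegative formula for Schubert structure
constants,} arXiv:2612.18835.
\bibitem{CR} {\it A combinatorial rule for Schubert multiplication,} arXiv:2612.22673.
\bibitem{WT} {\it The Weight of Three Flags,} arXiv:2612.45309.
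\end{thebibliography}
\end{document}
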